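# A Short Proof of the Rate of Oja's Algorithm on Markovian Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oja's algorithm estimates the top eigenvector of a covariance matrix in one pass over the data. Kumar and Sarkar (2023) showed that on data from a reversible Markov chain, the leading term of its $\sin^2$ error exceeds the IID rate only by the inverse spectral gap of the chain. Their proof establishes four moment bounds, each by conditioning over a window of time-dependent length. We derive their theorem from a single second-moment inequality, which we prove by using an exact telescoping identity twice. The argument needs no windows and no fourth moments. It also removes the remaining logarithmic factors from their error bound, and their lower bound on the sample size.

## 1 Introduction

Streaming principal component analysis (PCA) asks for the leading eigenvector $v_1$ of a covariance matrix $\Sigma$ when each data point can be read only once. In many applications the points are produced by a Markov chain, for instance a random walk over the machines that store a dataset. Consecutive points are then dependent. *Our aim is a short and complete proof of the sharp error rate in this setting.*

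**Oja's algorithm.** Given data $X_1,X_2,\ldots\in\mathbb R^d$ and step sizes $\eta_t>0$, the algorithm [13] draws $w_0$ uniformly from the unit sphere, independently of the data, and sets

$$
w_t=\frac{(I+\eta_tX_tX_t^T)w_{t-1}}{\|(I+\eta_tX_tX_t^T)w_{t-1}\|}. \tag{1}
$$

Its error is $\sin^2(w_n,v_1)=1-(w_n^Tv_1)^2$.

**The IID setting.** Jain et al. [9] obtained the sharp rate by viewing (1) as one step of the power method for a product of random matrices. We keep this viewpoint and their recursion for the part of the product orthogonal to $v_1$. Extensions to several components appear in [1, 8, 14]. Gu et al. [6] recently gave a simpler IID analysis that uses only second moments and compares the product with its mean; see [7] for general bounds of that kind. Their argument uses independence to compute the mean and to cancel cross terms, and both steps fail for Markovian data.

**Our contribution.** We reprove the main theorem of Kumar and Sarkar [10] in a slightly stronger form. The proof has three ingredients.

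1. An exact identity expresses the correlation between the current sample and the current iterate as a sum over all earlier updates. Using it twice gives a one-step inequality of the same form as for IID data (Lemmas 1 and 2).
2. That inequality controls both the error and the signal. For the signal we apply it in dimension $d+1$, where an extra coordinate grows at the noiseless rate. This replaces the lower bound on a second moment and the upper bound on a fourth moment in [10].
3. A tail bound for the random start can be averaged directly over the data, which gives the factor $\delta^{-2}$ for failure probability $\delta$ (Lemma 3).

| | Kumar and Sarkar [10] | This paper |
|---|---|---|
| Treatment of dependence | condition $\tau_{\rm mix}(\eta_t^2)$ steps away and expand the product in between | exact telescoping |
| Moment recursions derived under dependence | four | one |
| Highest moment of the product | fourth | second |
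| Mixing factor in the $n^{-2}$ term | $\tau_{\rm mix}(\eta_n^2)^2$ | $\tau_{\rm mix}^2$ |
| Sample size | sufficiently large | any $n\ge1$ |

*Table 1: The two analyses compared. The notation is defined in Section 2.*

**Related work on streaming PCA with Markovian data.** Chen et al. [3] analyzed a downsampled algorithm, which costs logarithmic factors. To our knowledge, [10] contains the only earlier proof of the sharp rate on the full stream. We retain three of its observations: the unnormalized iterates grow in norm, reversibility lets one read the product in either direction, and the spectral gap bounds matrix covariances in terms of the variance parameter. We prove each in the form we need.

**Stochastic approximation with Markovian data.** Conditioning a mixing time into the past is a common technique [12, 16]. The main alternative is the Poisson equation [2], which Chen et al. [4] use to obtain sharp mean-square bounds for linear recursions. Our identity is a relative of that method. It adapts to matrix products the telescoping of covariances used in the Lindeberg method for dependent sequences by Rio [15] and by Dedecker and Rio [5].

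Section 2 fixes the model and Section 3 states the result. Sections 4 and 5 present the tools and the intermediate bounds. The Supplement contains the full proofs.

## 2 Problem Setup and Preliminaries

We work in the model of [10]. Let $s_1,s_2,\ldots$ be a Markov chain on a finite set, with transition matrix $P$ and stationary distribution $\pi$. Given the states, the $X_t$ are independent, and $X_t$ has a distribution $D(s_t)$ determined by the current state. Write

$$
Z_t=(s_t,X_t),\qquad A_t=X_tX_t^T,\qquad \Sigma=\mathbb EA_t,\qquad N_t=A_t-\Sigma .
$$

For centered data, $\Sigma$ is the covariance matrix. Its eigenvalues are $\lambda_1>\lambda_2\ge\cdots\ge\lambda_d\ge 0$, and $v_1$ is a unit top eigenvector. We use $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm.

**Assumption 1.** The chain is irreducible, aperiodic and reversible, and $s_1\sim\pi$.

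**Assumption 2.** $\|\mathbb EN_t^2\|\le\mathcal V$.

**Assumption 3.** $\|N_t\|\le\mathcal M$ almost surely.

Set $\Delta=\lambda_1-\lambda_2$, $L=\mathcal M+\lambda_1$ and $Q=I-v_1v_1^T$. Then $\|A_t\|\le L$ and $\Delta\le L$. Define

$$
B_t=(I+\eta_tA_t)\cdots(I+\eta_1A_1),\qquad \widetilde B_t=\frac{B_t}{\prod_{j\le t}(1+\eta_j\lambda_1)},\qquad B_0=\widetilde B_0=I .
$$

We may take $w_n=\widetilde B_ng/\|\widetilde B_ng\|$, where $g$ is a standard Gaussian vector independent of the data.

### 2.1 Markov chain mixing times

Let $\rho=|\lambda_2(P)|<1$ be the second largest absolute eigenvalue of $P$. Define

$$
d_{\rm mix}(k)=\max_s\|P^k(s,\cdot)-\pi\|_{TV},\qquad \tau_{\rm mix}(\theta)=\min\{k\ge1:d_{\rm mix}(k)\le\theta\},
$$

and write $\tau=\tau_{\rm mix}=\tau_{\rm mix}(1/4)$. We use the textbook bound $d_{\rm mix}(k)\le2^{-\lfloor k/\tau\rfloor}$ [11, Section 4.5] and three standard facts, which are verified in Section S.1. Let $j<t$.

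**(P1)** If $F$ is a matrix-valued function of $Z_t$ with $\|F\|\le a$, then $\mathbb E[F\mid Z_1,\ldots,Z_j]-\mathbb EF$ is a function of $s_j$ with norm at most $2a\,d_{\rm mix}(t-j)$.

**(P2)** If $\phi$ and $\psi$ are vector-valued functions of $Z_j$ and $Z_t$ respectively, and $\mathbb E\phi=0$, then $|\mathbb E\,\phi^T\psi|\le\rho^{t-j}(\mathbb E\|\phi\|^2\,\mathbb E\|\psi\|^2)^{1/2}$.

**(P3)** $1/(1-\rho)\le2\tau$.

## 3 Main Results

**Theorem 1.** *Suppose Assumptions 1–3 hold. Fix $\delta\in(0,1)$ and let*

$$
\eta_t=\frac{\alpha}{\Delta(\beta+t)},\qquad \alpha\ge2,\qquad \beta\ge\frac{10^4\,\alpha^2\tau L^2}{\delta\,\Delta^2}.
$$

*For each $n\ge1$, with probability at least $1-\delta$,*

$$
1-(w_n^Tv_1)^2\le\frac{C}{\delta^2}\left[d\Big(\frac{2\beta}{n}\Big)^{2\alpha}+\frac{\alpha\,\mathcal V}{\Delta^2(1-\rho)\,n}+\frac{\alpha^2\mathcal ML^2\tau^2}{\Delta^3n^2}\right],
$$

*where $C$ is an absolute constant.*

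The theorem of Kumar and Sarkar is a special case.

**Corollary 1** (Theorem 1 of [10]). *Suppose Assumptions 1–3 hold. Fix $\delta\in(0,1)$ and let $\eta_t=\alpha/(\Delta(\beta+t))$, where $\alpha>2$, $\eta_0\le1/e$ and*

$$
\beta=\frac{1000\,\alpha^2\max\Big\{\tau\log(1/\eta_0)L^2,\ \frac1{100}\big(\frac{\mathcal V}{1-\rho}+\lambda_1^2\big)\Big\}}{\Delta^2\log(1+\delta/200)} .
$$

*For each $n\ge1$, with probability at least $1-\delta$,*

$$
1-(w_n^Tv_1)^2\le\frac{C}{\delta^2}\left[d\Big(\frac{2\beta}{n}\Big)^{2\alpha}+\frac{C_1\mathcal V}{\Delta^2(1-\rho)\,n}+\frac{C_2\mathcal ML^2\,\tau_{\rm mix}(\eta_n^2)^2}{\Delta^3n^2}\right],
$$

*where $C_1=\alpha^2(3+7\rho)/(2\alpha-1)$ and $C_2=35\alpha^3/(\alpha-1)$.*

**Remark 1** (The prefactor). The prefactor printed in [10] is $C\log(1/\delta)/\delta^2$. Ours implies it whenever $\delta$ is bounded away from $1$, say $\delta\le0.99$. Near $\delta=1$ the printed logarithm must be read as $\log(e/\delta)$, and ours implies that version for all $\delta$.

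To see why this reading is necessary, fix a model with $d\ge4$ and a large $n$, and let $\delta\to1$. The bracket and the condition number of $B_n$ stay bounded. Hence the uniform start gives $\mathbb P(\sin^2(w_n,v_1)\le y)=O(y^{(d-1)/2})$. For $y=O(\log(1/\delta))$ this probability is $o(1-\delta)$, so the literal statement cannot hold.

The proof starts from the inequality

$$
\sin(w_n,v_1)\le\frac{\|Q\widetilde B_ng\|}{|v_1^T\widetilde B_ng|}. \tag{2}
$$

Theorem 3 controls the denominator by showing that $v_1^T\widetilde B_nv_1$ is close to $1$. Theorem 4 controls the numerator by bounding $\mathbb E\|Q\widetilde B_n\|_F^2$. Lemma 3 handles the randomness of $g$.

## 4 Main Technical Tools

Throughout this section the step sizes are arbitrary positive numbers satisfying, for all $j,t\le n$,

$$
\textbf{C.1}\quad \eta_tL\le\tfrac12,\qquad\qquad \textbf{C.2}\quad \eta_j\le\Big(1+\frac{|t-j|}{\tau}\Big)\eta_t .
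$$

Fix a deterministic vector $x$, and put $x_t=B_tx$ and $m_t=\mathbb E\|x_t\|^2$. Since $A_t\succeq0$, the sequence $m_t$ is nondecreasing. For a random symmetric matrix $F$, write

$$
\langle F\rangle_t=\mathbb E\big[x_{t-1}^TFx_{t-1}\big].
$$

**Warm-up with IID data.** Let $G$ be an orthogonal projection. If $A_t$ is independent of $x_{t-1}$, expanding the square gives

$$
\mathbb E\|Gx_t\|^2\le\mathbb E\|G(I+\eta_t\Sigma)x_{t-1}\|^2+\eta_t^2\mathcal V\,m_{t-1}.
$$

Independence is used only to replace $\langle F\rangle_t$ by $\langle\mathbb EF\rangle_t$ for a certain function $F$ of $Z_t$. For Markovian data we need to bound the cost of this replacement.

**Lemma 1** (Decoupling). *Let $F$ be a symmetric matrix-valued function of $Z_t$, with $\|F\|\le a$ almost surely and $\mathbb E\|Fz\|^2\le b^2$ for every unit vector $z$. Under C.1 and C.2,*

$$
|\langle F-\mathbb EF\rangle_t|\le\Big(\frac{6\rho}{1-\rho}\,\eta_t\,b\sqrt{\mathcal V}+13000\,\eta_t^2\tau^2L^2a\Big)m_{t-1}.
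$$

The proof writes the left side exactly as $|\sum_{j<t}\eta_j\langle H_j\rangle_j|$, where $H_j$ is a function of $Z_j$ whose norm decays geometrically in $t-j$. Bounding each term by that norm gives a crude estimate of order $\eta_t\tau La\,m_{t-1}$. But each term has the same form as the quantity we started with, so the crude estimate lets us replace $H_j$ by $\mathbb EH_j$. The main part of $\mathbb EH_j$ is a stationary covariance, which (P2) controls.

Lemma 1 restores the IID inequality, with $\eta_t^2\mathcal V$ replaced by

$$
\varepsilon_t=\frac{18\,\mathcal V}{1-\rho}\,\eta_t^2+4\cdot10^4\,\tau^2\mathcal ML^2\,\eta_t^3 . \tag{3}
$$

**Lemma 2** (One step). *Let $G$ be an orthogonal projection commuting with $\Sigma$, and let $\mu=\|G\Sigma\|$. Under C.1 and C.2, for every deterministic $x$ and every $1\le t\le n$,*

$$
\mathbb E\|G\widetilde B_tx\|^2\le\Big(\frac{1+\eta_t\mu}{1+\eta_t\lambda_1}\Big)^2\Big(\mathbb E\|G\widetilde B_{t-1}x\|^2+\varepsilon_t\,\mathbb E\|\widetilde B_{t-1}x\|^2\Big).
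$$

Lemmas 1 and 2 use neither the rank of $A_t$ nor the eigengap. They hold in any dimension, for any positive semidefinite function $A_t$ of $Z_t$ satisfying Assumptions 2 and 3, with $\lambda_1=\|\Sigma\|$.

The last tool concerns the random start.

**Lemma 3** (Random start). *Let $B$ be a fixed matrix with $\|B^Tv_1\|\ge1/2$, and let $g$ be standard Gaussian. For all $y>0$,*

$$
\mathbb P\big(\|QBg\|>y\,|v_1^TBg|\big)\le\frac{4\|QB\|_F}{y}.
$$

**Remark 2.** The corresponding lemma of [9] is quoted in [10] with a factor $\log(1/\delta)/\delta$. A Gaussian falls in $[-c,c]$ with probability of order $c$, so such a lemma needs a factor of at least $\delta^{-2}$; compare [6, Lemma 2]. A separate use of Markov's inequality for the numerator would then lead to $\delta^{-3}$. We obtain the stated $\delta^{-2}$ by averaging Lemma 3 over the data instead.

## 5 Intermediate Theorems for Convergence Analysis

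In this section we assume C.1, C.2 and

$$
\textbf{C.3}\quad\sum_{t=1}^n\varepsilon_t\le\frac{\delta}{48}.
$$

In particular $\prod_{t\le n}(1+\varepsilon_t)\le2$. Each theorem below is Lemma 2 with a different projection.

**Theorem 2** (Growth). *For every unit vector $x$ and every $t\le n$, both $\mathbb E\|\widetilde B_tx\|^2$ and $\mathbb E\|\widetilde B_t^Tx\|^2$ are at most $2$.*

Here $G=I$. The bound for the transpose comes from reversing time.

**Theorem 3** (Denominator). *We have $\mathbb E(v_1^T\widetilde B_nv_1-1)^2\le\delta/8$.*

Here we append a deterministic coordinate, and $G$ measures the difference between that coordinate and the $v_1$ coordinate.

**Theorem 4** (Numerator). *Let $r_t=(1+\eta_t\lambda_2)/(1+\eta_t\lambda_1)$. Then*

$$
\mathbb E\|Q\widetilde B_n\|_F^2\le2d\prod_{j=1}^nr_j^2+4\sum_{t=1}^n\varepsilon_t\prod_{j=t+1}^nr_j^2 .
$$

Here $G=Q$. The transposed bound of Theorem 2 keeps the dimension out of the second term.

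## 6 Conclusion

The Markovian rate for Oja's algorithm follows from one inequality: the IID second-moment recursion remains valid when $\eta_t^2\mathcal V$ is replaced by $\varepsilon_t$. The spectral gap governs the leading term of $\varepsilon_t$, and the mixing time enters only at the next order. We have not tried to optimize the numerical constants.

## References

[1] Z. Allen-Zhu and Y. Li. First efficient convergence for streaming k-PCA: a global, gap-free, and near-optimal rate. FOCS, 2017.

[2] A. Benveniste, M. Métivier and P. Priouret. *Adaptive Algorithms and Stochastic Approximations.* Springer, 1990.

[3] M. Chen, L. Yang, M. Wang and T. Zhao. Dimensionality reduction for stationary time series via stochastic nonconvex optimization. NeurIPS, 2018.

[4] S. Chen, A. Devraj, A. Bušić and S. Meyn. Explicit mean-square error bounds for Monte-Carlo and linear stochastic approximation. AISTATS, 2020.

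[5] J. Dedecker and E. Rio. On mean central limit theorems for stationary sequences. *Ann. Inst. H. Poincaré Probab. Statist.* 44:693–726, 2008.

[6] A. Gu, S. Kumar, K. Tian and C. Yang. Gap-free streaming PCA beyond rank-one updates: near-optimal rates and applications to differential privacy. arXiv:2609.26508, 2026.

[7] D. Huang, J. Niles-Weed, J. Tropp and R. Ward. Matrix concentration for products. *Found. Comput. Math.* 22, 2022.

[8] D. Huang, J. Niles-Weed and R. Ward. Streaming k-PCA: efficient guarantees for Oja's algorithm, beyond rank-one updates. COLT, 2021.

[9] P. Jain, C. Jin, S. Kakade, P. Netrapalli and A. Sidford. Streaming PCA: matching matrix Bernstein and near-optimal finite sample guarantees for Oja's algorithm. COLT, 2016.

[10] S. Kumar and P. Sarkar. Streaming PCA for Markovian data. NeurIPS, 2023. Statements are cited from arXiv:2305.02456.

[11] D. Levin and Y. Peres. *Markov Chains and Mixing Times*, second edition. AMS, 2017.

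[12] W. Mou, A. Pananjady, M. Wainwright and P. Bartlett. Optimal and instance-dependent guarantees for Markovian linear stochastic approximation. arXiv:2112.12770, 2021.

[13] E. Oja. Simplified neuron model as a principal component analyzer. *J. Math. Biol.* 15:267–273, 1982.

[14] T. Pham, A. Rinaldo and P. Sarkar. Streaming PCA: averaging from a geometric perspective. arXiv:2609.23332, 2026.

[15] E. Rio. About the Lindeberg method for strongly mixing sequences. *ESAIM Probab. Stat.* 1:35–61, 1997.

[16] R. Srikant and L. Ying. Finite-time error bounds for linear stochastic approximation and TD learning. COLT, 2019.

---

# Supplement

Section S.1 proves the tools, Section S.2 proves Theorems 2–4, and Section S.3 proves Theorem 1 and Corollary 1.

## S.1 Useful Results

**Verification of (P1)–(P3).** For a function $f$ of $Z_t$, write $\bar f(s)=\mathbb E[f\mid s_t=s]$.

The difference in (P1) equals $\sum_s(P^{t-j}(s_j,s)-\pi(s))\bar F(s)$, which gives the bound.

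In (P2), the expectation equals $\sum_i\langle P^{t-j}\bar\phi_i,\bar\psi_i\rangle_{L^2(\pi)}$, where $i$ runs over coordinates and we used that $P$ is self-adjoint. On mean-zero functions $P$ has norm $\rho$. The Cauchy–Schwarz and Jensen inequalities complete the bound.

For (P3), apply (P1) with $t-j=\tau$ to a mean-zero eigenfunction whose eigenvalue has modulus $\rho$. This gives $\rho^\tau\le1/2$, and Bernoulli's inequality gives $1-\tau(1-\rho)\le\rho^\tau$. ∎

**Two sums.** Under C.2, for $p\in\{1,2\}$,

$$
\sum_{j<t}\eta_j^p\,d_{\rm mix}(t-j)\le22\,\tau\eta_t^p,\qquad\qquad\sum_{j<t}\eta_j\rho^{t-j}\le\frac{3\rho}{1-\rho}\,\eta_t . \tag{S.1}
$$

For the first, group the terms by $\ell=\lfloor(t-j)/\tau\rfloor$ and use $\sum_{\ell\ge0}(\ell+2)^22^{-\ell}=22$. For the second, use $\sum_{k\ge1}(1+k/\tau)\rho^k=\frac{\rho}{1-\rho}\big(1+\frac1{\tau(1-\rho)}\big)$ and (P3).

### S.1.1 Proof of Lemma 1

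*The identity.* For $j<t$, define

$$
F_j=\mathbb E[F\mid Z_1,\ldots,Z_j]-\mathbb EF,\qquad H_j=A_jF_j+F_jA_j+\eta_jA_jF_jA_j .
$$

By (P1) and C.1, $H_j$ is a symmetric function of $Z_j$, and

$$
\|F_j\|\le2a\,d_{\rm mix}(t-j),\qquad\|H_j\|\le5La\,d_{\rm mix}(t-j). \tag{S.2}
$$

Put $F^\circ=F-\mathbb EF$ and telescope:

$$
x_{t-1}^TF^\circ x_{t-1}=x^TF^\circ x+\sum_{j=1}^{t-1}\big(x_j^TF^\circ x_j-x_{j-1}^TF^\circ x_{j-1}\big).
$$

The first term has mean zero because $x$ is deterministic. In the $j$th summand, $x_j$ and $x_{j-1}$ are determined by $Z_1,\ldots,Z_j$. We may therefore replace $F^\circ$ by $F_j$ without changing the mean. Substituting $x_j=(I+\eta_jA_j)x_{j-1}$ gives

$$
\langle F-\mathbb EF\rangle_t=\sum_{j<t}\eta_j\langle H_j\rangle_j . \tag{S.3}
$$

*First use.* Bound each term of (S.3) by (S.2), and use $m_{j-1}\le m_{t-1}$ and (S.1). This yields

$$
|\langle F-\mathbb EF\rangle_t|\le110\,\eta_t\tau La\,m_{t-1}. \tag{S.4}
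$$

So far we have used only that $F$ is a symmetric function of $Z_t$ bounded by $a$.

*Second use.* We may thus apply (S.4) at time $j$ to $H_j$, with the bound from (S.2):

$$
|\langle H_j\rangle_j|\le\big(\|\mathbb EH_j\|+550\,\eta_j\tau L^2a\,d_{\rm mix}(t-j)\big)m_{t-1}.
$$

By the tower property, $\mathbb E[A_jF_j]=\mathbb E[A_jF^\circ]=\mathbb E[N_jF]$. For unit vectors $y$ and $z$, (P2) and Assumption 2 give

$$
|y^T\mathbb E[N_jF]z|=|\mathbb E\,(N_jy)^T(Fz)|\le\rho^{t-j}\,b\sqrt{\mathcal V}.
$$

The matrix $\mathbb E[F_jA_j]$ is the transpose of $\mathbb E[A_jF_j]$. The last term of $H_j$ has norm at most $2\eta_jL^2a\,d_{\rm mix}(t-j)$. Since $\tau\ge1$, we obtain

$$
|\langle H_j\rangle_j|\le\big(2\rho^{t-j}b\sqrt{\mathcal V}+552\,\eta_j\tau L^2a\,d_{\rm mix}(t-j)\big)m_{t-1}.
$$

Insert this in (S.3) and apply (S.1), noting that $552\cdot22<13000$. ∎

### S.1.2 Proof of Lemma 2

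Let $T=I+\eta_tA_t$ and $\bar T=I+\eta_t\Sigma$. Both have norm at most $3/2$ by C.1. Consider the symmetric matrix

$$
F=TGT-\bar TG\bar T=\eta_t\big(TGN_t+N_tG\bar T\big).
$$

For a unit vector $z$,

$$
\|Fz\|\le\eta_t\big(\tfrac32\|N_tz\|+\|N_tG\bar Tz\|\big),
$$

and $G\bar Tz$ is a deterministic vector of norm at most $3/2$. Hence Lemma 1 applies with $a=3\eta_t\mathcal M$ and $b=3\eta_t\sqrt{\mathcal V}$. Moreover $\mathbb EF=\eta_t^2\,\mathbb E[N_tGN_t]\preceq\eta_t^2\mathcal VI$. Therefore

$$
\langle F\rangle_t\le\Big(\eta_t^2\mathcal V+\frac{18\rho}{1-\rho}\eta_t^2\mathcal V+39000\,\eta_t^3\tau^2\mathcal ML^2\Big)m_{t-1}\le\varepsilon_tm_{t-1}.
$$

Since $G$ commutes with $\Sigma$,

$$
\mathbb E\|Gx_t\|^2=\mathbb E\|G\bar Tx_{t-1}\|^2+\langle F\rangle_t\le(1+\eta_t\mu)^2\big(\mathbb E\|Gx_{t-1}\|^2+\varepsilon_tm_{t-1}\big).
$$

Divide by $\prod_{j\le t}(1+\eta_j\lambda_1)^2$. ∎

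### S.1.3 Proof of Lemma 3

We may assume $\|QB\|_F\le y/4$, since otherwise the bound exceeds $1$. Let $u=B^Tv_1/\|B^Tv_1\|$ and write $g=\zeta u+h$. Here $\zeta$ is a standard normal variable independent of $h=(I-uu^T)g$. Then

$$
|v_1^TBg|\ge|\zeta|/2,\qquad\|QBg\|\le y|\zeta|/4+\|QBh\| .
$$

The event in the lemma therefore implies $|\zeta|<4\|QBh\|/y$. Since $\mathbb P(|\zeta|<c)\le c$ for all $c\geq0$, conditioning on $h$ bounds its probability by $4\,\mathbb E\|QBh\|/y\le4\|QB\|_F/y$. ∎

## S.2 Proofs: Convergence Analysis

**Proof of Theorem 2.** Lemma 2 with $G=I$ gives $\mathbb E\|\widetilde B_tx\|^2\le\prod_{j\le t}(1+\varepsilon_j)\le2$.

The transpose $B_t^T$ is the Oja product for the stream $Z_t,\ldots,Z_1$ with step sizes $\eta_t,\ldots,\eta_1$. By Assumption 1, this stream has the same law as $Z_1,\ldots,Z_t$. Reversing the step sizes preserves C.1 and C.2 and only permutes the $\varepsilon_j$. So the same bound holds. ∎

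**Proof of Theorem 3.** Apply Lemma 2 in $\mathbb R^{d+1}$ to the block diagonal matrices $\operatorname{diag}(A_t,\lambda_1)$. They are positive semidefinite, and their mean $\operatorname{diag}(\Sigma,\lambda_1)$ has norm $\lambda_1$. They satisfy Assumptions 2 and 3 with the same $\mathcal V$ and $\mathcal M$, and their normalized product is $\operatorname{diag}(\widetilde B_t,1)$.

Take $x=(v_1,1)$, and let $G$ project onto the span of $(v_1,-1)$. This is an eigenvector of the mean with eigenvalue $\lambda_1$, so $\mu=\lambda_1$. The normalized iterate is $(\widetilde B_tv_1,1)$. Its mean squared norm is at most $3$ by Theorem 2, and its projection has squared norm $\frac12(v_1^T\widetilde B_tv_1-1)^2$. Lemma 2 gives

$$
\mathbb E(v_1^T\widetilde B_tv_1-1)^2\le\mathbb E(v_1^T\widetilde B_{t-1}v_1-1)^2+6\varepsilon_t .
$$

The left side vanishes at $t=0$. Sum over $t$ and use C.3. ∎

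**Proof of Theorem 4.** Let $q_t=\mathbb E\|Q\widetilde B_t\|_F^2$, so that $q_0\le d$. By Theorem 2,

$$
\mathbb E\|\widetilde B_t\|_F^2=q_t+\mathbb E\|\widetilde B_t^Tv_1\|^2\le q_t+2 .
$$

Apply Lemma 2 with $G=Q$ and $\mu=\lambda_2$, and sum over $x$ in an orthonormal basis:

$$
q_t\le r_t^2\big((1+\varepsilon_t)q_{t-1}+2\varepsilon_t\big).
$$

Unroll the recursion, using $r_t\le1$ and $\prod_t(1+\varepsilon_t)\le2$. ∎

## S.3 Main Results: Details and Proofs

### S.3.1 Proof of Theorem 1

Replacing $\mathcal V$ by $\min(\mathcal V,\mathcal M^2)$ preserves Assumption 2 and does not increase the claimed bound. So we assume $\mathcal V\le\mathcal M^2$.

*Step sizes.* The lower bound on $\beta$, together with $\alpha\ge2$ and $\Delta\le L$, gives

$$
\eta_t\tau L\le\frac1{2\cdot10^4},\qquad\beta\ge\tau,\qquad\tau L^2\sum_{t\ge1}\eta_t^2\le\frac{\tau L^2\alpha^2}{\Delta^2\beta}\le\frac{\delta}{10^4}.
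$$

The first inequality implies C.1. The second implies C.2, because $\eta_j/\eta_t\le1+|t-j|/\beta$. By (P3) and the first inequality, $\varepsilon_t\le(36+2)\tau L^2\eta_t^2$, so the third implies C.3.

*Reduction to the numerator.* Let $q_n=\mathbb E\|Q\widetilde B_n\|_F^2$. By Theorem 3 and Markov's inequality,

$$
\|\widetilde B_n^Tv_1\|\ge v_1^T\widetilde B_nv_1\ge\tfrac12
$$

with probability at least $1-\delta/2$. On this event, apply (2) and Lemma 3 conditionally on the data. Averaging over the data gives

$$
\mathbb P\big(\sin(w_n,v_1)>y\big)\le\frac\delta2+\frac{4\,\mathbb E\|Q\widetilde B_n\|_F}{y}\le\frac\delta2+\frac{4\sqrt{q_n}}{y}.
$$

Taking $y=8\sqrt{q_n}/\delta$ shows that, with probability at least $1-\delta$,

$$
\sin^2(w_n,v_1)\le\frac{64\,q_n}{\delta^2}. \tag{S.5}
$$

*The numerator.* Put $\kappa=\beta+1+\alpha\lambda_1/\Delta$, so that $\alpha\le\kappa\le2\beta$. Then

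$$
0<r_j=1-\frac{\alpha}{\kappa+j-1}\le e^{-\alpha/(\kappa+j-1)}\le\Big(\frac{\kappa+j-1}{\kappa+j}\Big)^{\alpha},
$$

and hence

$$
\prod_{j=t+1}^nr_j^2\le\Big(\frac{\kappa+t}{\kappa+n}\Big)^{2\alpha}\qquad(0\le t\le n).
$$

For $p\in\{2,3\}$ we have $2\alpha-p+1\ge\alpha$. Comparison with an integral gives

$$
\sum_{t=1}^n(\kappa+t)^{2\alpha-p}\le(\kappa+n)^{2\alpha-p}+\frac{(\kappa+n)^{2\alpha-p+1}}{2\alpha-p+1}\le\frac2\alpha(\kappa+n)^{2\alpha-p+1}.
$$

Since $\eta_t\le2\alpha/(\Delta(\kappa+t))$, it follows that

$$
\sum_{t=1}^n\eta_t^p\prod_{j=t+1}^nr_j^2\le\Big(\frac{2\alpha}{\Delta}\Big)^p\frac{2}{\alpha\,n^{p-1}} .
$$

Substituting these bounds and (3) into Theorem 4 yields

$$
q_n\le2d\Big(\frac{2\beta}{n}\Big)^{2\alpha}+\frac{576\,\alpha\mathcal V}{\Delta^2(1-\rho)\,n}+\frac{3\cdot10^6\,\alpha^2\mathcal ML^2\tau^2}{\Delta^3n^2}.
$$

Together with (S.5), this proves the theorem. ∎

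### S.3.2 Proof of Corollary 1

Since $\log(1/\eta_0)\ge1$ and $\log(1+\delta/200)\le\delta/200$, the given $\beta$ is at least $2\cdot10^5\alpha^2\tau L^2/(\delta\Delta^2)$. So Theorem 1 applies. Its bound is at most the claimed one, because $\alpha\le C_1$, $\alpha^2\le C_2$, and $\eta_n^2\le e^{-2}<1/4$ implies $\tau\le\tau_{\rm mix}(\eta_n^2)$. ∎
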